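\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Infinite random geometric graphs of unbounded range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join points of $\Z^d$ at distance $r$ independently with probability $g(r)<1$, where $g$ is non-increasing, and then erase the positions. If $g$ does not decay polynomially, the result is the Rado graph. Otherwise, we show that two independent samples are almost surely non-isomorphic whenever there is an infinite component. For $d\ge2$, throughout the supercritical phase, this component determines Euclidean distances up to a factor $1+o(1)$. Our main theorem is that the graph determines the exact position of every vertex, up to one isometry, if and only if $g$ decays polynomially and $\sum_n n^{d-1}(\sqrt{g(n)}-\sqrt{g(n+1)})^2=\infty$. For $g(r)=cr^{-s}$ this means $0<s\le d-2$.
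\end{abstract}

\maketitle

\section{Introduction}

Geometric models of networks place the vertices in a metric space and make nearby vertices more likely to be adjacent. In applications the links are observed and the positions are not, so a basic question is how much of the space can be read from the graph. Long links make this difficult. They produce the small distances seen in social networks, and in doing so they destroy the proportionality between graph distance and metric distance.

An infinite random graph may retain nothing of the model that produced it. By a theorem of Erd\H{o}s and R\'enyi \cite{er}, joining pairs of integers with any fixed probability in $(0,1)$ almost surely gives the \emph{Rado graph} $R$. This is the only countable graph which is \emph{existentially closed} (\emph{e.c.}): for any two disjoint finite sets, some other vertex is adjacent to all of the first and none of the second. Bonato and Janssen \cite{bj} asked what happens in the presence of geometry. They took a countable dense set in a normed space, and joined pairs below a threshold distance with a fixed probability. For typical sets in the $L_\infty$-metric they found a unique isomorphism type. In the Euclidean plane they found that every isomorphism is an isometry, and that independent samples are non-isomorphic. Balister, Bollob\'as, Gunderson, Leader and Walters \cite{bbglw} settled all finite-dimensional norms; see \cite{as,bwz,bjq} for other spaces. These papers depend on the threshold, which allows integer parts of distances to be read from the graph metric.

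We consider the same questions for a model with no threshold. A \emph{kernel} is an even function $p:\Z^d\to[0,1)$ with $p(0)=0$. The graph $G=G(\Z^d,p)$ has vertex set $\Z^d$, and each pair $xy$ is an edge independently with probability $p(y-x)$. This is long-range percolation. Fix a norm $\|\cdot\|$ which is invariant under permutations and sign changes of the coordinates, with $\|e_1\|=1$; the Euclidean and $L_\infty$-norms are examples. The kernel is \emph{radial} if $p(z)=g(\|z\|)$ for $z\ne0$, where $g:[1,\infty)\to[0,1)$ is non-increasing and $g(1)>0$. A kernel \emph{decays polynomially} if $p(z)=O(\|z\|^{-a})$ for some $a>0$. It need not be summable, so $G$ may have infinite degrees, and even diameter $2$.

We obtain three results for radial kernels. First, the isomorphism type is unique only when $G$ is the Rado graph or all components are finite; see Theorem~\ref{iso}. Second, if $d\ge2$ and $G$ is supercritical and is not the Rado graph, then its infinite component determines Euclidean distances asymptotically; see Theorem~\ref{dist}. The third is our main result, Theorem~\ref{rigid}. Outside a null set of graphs, every isomorphism is an isometry precisely when $p$ decays polynomially and
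\begin{equation}\label{crit}
\sum_{n\ge1} n^{d-1}\Bigl(\sqrt{g(n)}-\sqrt{g(n+1)}\Bigr)^2=\infty .
\end{equation}
By Kakutani's theorem \cite{kak}, condition (\ref{crit}) says that the positions of two vertices can be told apart once all other positions are known. The theorem says that this suffices to find all positions when none is known.

Work on recovering positions has mainly concerned finite graphs whose degrees grow with their order. See \cite{ddhm,dmm} for threshold graphs, \cite{hjm} for graphs on manifolds, and \cite{acks} for small-world graphs of polylogarithmic degree. Sharp recovery thresholds of Hellinger type are known for a cycle, or a power of a cycle, hidden in homogeneous noise \cite{bdtwx,dwxy}. For percolation models with edges of bounded length, shape theorems and homogenization give approximate positions, with finer estimates than ours; see \cite{av}. Our results cover every rate of decay and assume no smoothness of $g$.

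Two of our tools come from statistical inference: drawing a second labelling from the posterior distribution, and revealing a sparse random set of labels (see \cite{mon}). Bounding the entropy of a relabelling by means of a sparse connected set follows an idea of Kerr and Li \cite{kl}. We combine these with a matroid argument that finds local structure in the abstract graph, and with an inequality that bounds the distortion of a relabelling by its entropy.

All graphs are simple. We write $G[B]$ for the subgraph induced by $B$, and call an isomorphism type an \emph{isotype}. The Euclidean norm is $|\cdot|$, and $\Lambda_n=[-n,n]^d\cap\Z^d$. Shannon entropy is denoted by $H$. The positive constants $c$ and $C$ may change from line to line.

\section{Knots and auxiliary graphs}\label{knots}

In this section we use the abstract graph $G$ to define locally finite graphs $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ on the same vertices, whose edges are usually short. We write $\ell_m(x)$ for the largest Euclidean length of an edge of $\Gamma_m$ at $x$, or $0$ if there is no such edge.

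We begin with kernels that are not summable. Let $p_j$ be the minimum of $p$ on $\Lambda_{2^j}\setminus\{0\}$, and call $p$ \emph{thick} if $\sum_j2^{jd}p_j=\infty$. A radial kernel is thick exactly when it is not summable.

Suppose that $p$ is thick and decays polynomially, and fix an integer $K$ with $\sum_z|z|^2p(z)^K<\infty$. A \emph{knot} is a finite graph with $K$ edge-disjoint spanning trees; a single vertex counts as a knot. The union of two knots with a common vertex is a knot, since each tree of the first can be extended by edges of the corresponding tree of the second which do not lie inside the first knot. Hence lying in a common knot is an equivalence relation. Two vertices are adjacent in $\Gamma_m$ if they lie in a common knot of $G$ with at most $m$ vertices.

\begin{theorem}\label{knot}
If $p$ is thick and decays polynomially, then the following hold.
\begin{enumerate}
\item $\E\,\ell_m(0)^2<\infty$ for every $m$.
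\item With probability $1$, every two vertices lie in a common knot.
\item For every $\eta>0$ there is a cube $B$ of even side such that, with probability at least $1-\eta$, some knot of $G[B]$ has more than $\frac34|B|$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be a rooted graph which is the union of edge-disjoint spanning trees $T_1,\dots,T_K$. Let $f$ range over the injections of its vertices into $\Z^d$ that send the root to $0$, and let $D_f$ be the diameter of the image. By H\"older's inequality,
\[
\sum_fD_f^2\prod_{uv\in F}p(f(u)-f(v))\le\prod_{i=1}^K\Bigl(\sum_fD_f^2\prod_{uv\in T_i}p(f(u)-f(v))^K\Bigr)^{1/K}.
\]
Each sum on the right is finite, as one sees by summing over the increments of $f$ along $T_i$. There are finitely many $F$ with at most $m$ vertices, so (1) follows.

The edge sets which are unions of $K$ forests are the independent sets of a matroid, whose rank we denote by $\rk$. By Nash-Williams' theorem, a set is independent if and only if each non-empty subset covering $j$ vertices has at most $K(j-1)$ edges; see \cite{oxley}. A circuit on $j$ vertices therefore has $K(j-1)+1$ edges, and deleting any one of them leaves a knot on the same vertices. So if the ends of an edge $e$ of a finite graph $F$ lie in no common knot of $F-e$, then $e$ belongs to every basis of $F$.

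For a cube $B$, let $u_B(x,y)$ be the probability that $x$ and $y$ lie in no common knot of $G[B]$. The corresponding event in $G[B]-xy$ is at least as likely, and is independent of the pair $xy$. Thus, for any set $E$ of pairs in $B$,
\begin{equation}\label{rank}
\sum_{xy\in E}p(y-x)\,u_B(x,y)\le\E\rk(G[B])-\E\rk(G[B]-E).
\end{equation}

Let $u(z)$ be the probability that $0$ and $z$ lie in no common knot of $G$. Take $E$ to be all pairs in $B$, use $\rk(G[B])\le K|B|$, and let $B$ grow. This gives $\sum_zp(z)u(z)\le2K$. Since $u(h)\le u(z)+u(z-h)$, we obtain
\[
u(h)\sum_z\min\{p(z),p(z-h)\}\le4K .
\]
The sum diverges because $p$ is thick. Hence $u(h)=0$, which is (2).

For (3), let $B_j$ be a cube of side $2^j$, and put $\rho_j=\E\rk(G[B_j])/|B_j|\le K$. Divide $B_j$ into $2^d$ equal subcubes, let $E$ consist of the pairs in different subcubes, and set $\bar u_j=|B_j|^{-2}\sum_{xy\in E}u_{B_j}(x,y)$. By (\ref{rank}),
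\[
2^{jd}p_j\,\bar u_j\le\rho_j-\rho_{j-1}.
\]
The right side is summable, so $\liminf\bar u_j=0$. For $x,y$ in the same subcube, average the inequality $u_{B_j}(x,y)\le u_{B_j}(x,w)+u_{B_j}(w,y)$ over $w$ outside that subcube. It follows that the expected number of ordered pairs in no common knot of $G[B_j]$ is at most $C\bar u_j|B_j|^2$. If no knot has more than $\frac34|B_j|$ vertices, then there are at least $\frac14|B_j|^2$ such pairs. Now (3) follows from Markov's inequality.
\end{proof}

Next suppose that $d\ge2$ and $p$ is radial and summable. Put $K=1$ if $p$ has finite support, and $K=4$ otherwise. In this case two vertices are adjacent in $\Gamma_m$ if they are joined in $G$ by $K$ edge-disjoint paths of length at most $m$. Monotonicity gives $p(z)=O(|z|^{-d})$. A path of length $j$ from $0$ to $z$ has a step of size at least $|z|/j$, so the expected number of such paths is also $O(|z|^{-d})$. When $K=4$, the van den Berg--Kesten inequality shows that $0z$ is an edge of $\Gamma_m$ with probability $O(|z|^{-4d})$. So again $\E\,\ell_m(0)^2<\infty$.

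We call $p$ \emph{supercritical} if the kernel $1-(1-p)^\beta$ produces an infinite component for some $\beta<1$. A \emph{truncation} of $G$ keeps the edges below some fixed length. For summable radial kernels with $d\ge2$ we quote three facts from percolation theory. They are needed only for the summable case of Theorem~\ref{dist}.
\begin{itemize}
\item[(P1)] There is at most one infinite component \cite{gkn}.
\item[(P2)] If $G$ is supercritical, then so is some truncation of $G$ \cite{monch}.
\item[(P3)] Let $G^0$ be supercritical and of bounded range. There is an integer $M\ge2$ such that, for every $b$, the following event $\mathcal U_L$ has probability $1-O(L^{-b})$: at most one component of $G^0[\Lambda_{2ML}]$ meets both $\Lambda_{2L}$ and the complement of $\Lambda_{ML}$. This is the local uniqueness estimate of the Grimmett--Marstrand theory \cite{gm,ms}; see also \cite{cmt} and, for $d=2$, \cite[Section~4]{arps}.
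\end{itemize}

\begin{lemma}\label{blocks}
Let $d\ge2$. Suppose that $p$ is thick and decays polynomially, or that it is radial, summable and supercritical. There is a constant $C$ such that for every $\eta>0$ there are integers $m$ and $L$, and a rule which declares some sites $i\in\Z^d$ good and assigns a vertex $v_i\in Li+\Lambda_{CL}$ to each good site, with the following properties.
\begin{enumerate}
\item The rule uses only $G[Li+\Lambda_{CL}]$, and is the same for all $i$ up to translation.
\item Each site is good with probability at least $1-\eta$.
\item If $i$ and $j$ are good and $|i-j|=1$, then $v_i$ and $v_j$ are equal or adjacent in $\Gamma_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the thick case take $B=[0,2L)^d$ from Theorem~\ref{knot}(3). Call $i$ good if $G[Li+B]$ has a knot with more than $\frac34|B|$ vertices, and let $v_i$ be the lexicographically first vertex of the largest knot. Neighbouring cubes share half their vertices, so their large knots meet. Thus $m=2|B|$ will do.

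In the summable case we first find a supercritical truncation $G^0$ in which, with positive probability, $K$ edge-disjoint infinite paths start at $0$. This is immediate if $K=1$. Otherwise $p(z)>0$ for all $z\ne0$. Take a supercritical truncation $G^1$ from (P2). If $G^1$ has no $K$ edge-disjoint infinite paths from $\Lambda_n$, then by Menger's theorem fewer than $K$ edges separate $\Lambda_n$ from infinity. Delete each edge independently with a fixed probability $c>0$, so small that an infinite component remains. The separating edges are all deleted with probability at least $c^K$, while the probability that $\Lambda_n$ misses the remaining infinite component tends to $0$. So $G^1$ almost surely has $K$ edge-disjoint infinite paths. After discarding initial segments, they avoid $0$ and start at distinct points. Some fixed choice of starting points has positive probability, and this event is independent of the pairs at $0$. Let $G^0\supseteq G^1$ be a truncation that allows $0$ to be joined to these points.

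Call $0$ good if $\mathcal U_L$ holds in $G^0-F$ for every set $F$ of fewer than $K$ edges, and some vertex of $[0,L)^d$ has $K$ edge-disjoint paths in $G^0$ to the complement of $\Lambda_{(M+1)L}$. Let $v_0$ be the first such vertex, and treat other sites by translation. For a fixed set $F$ of pairs, conditioning on their absence shows that $\mathcal U_L$ fails in $G^0-F$ with probability at most $(1-g(1))^{-K}\Pp(\mathcal U_L^c)$. There are polynomially many relevant $F$. So (P3) and the ergodic theorem show that $0$ is good with probability tending to $1$ as $L\to\infty$.

Let $0$ and $j$ be neighbouring good sites. After fewer than $K$ edges are deleted, $v_0$ and $v_j$ still have paths leaving $\Lambda_{ML}$, so they are joined within $\Lambda_{2ML}$. Menger's theorem gives (3) with $m=|\Lambda_{2ML}|$.
\end{proof}

The good sites have a range of dependence that does not depend on $\eta$. For small $\eta$, domination by product measures \cite{lss} and the usual Peierls argument (as in \cite{ap}) show that they have a unique infinite cluster, with the following property. Let $i^*$ be the site of this cluster nearest to $i$, with ties broken lexicographically. There is a random variable $\rho$, with all moments finite, such that
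\begin{equation}\label{peierls}
0^*,e_1^*,\dots,e_d^*\text{ are connected by good sites within }\Lambda_\rho .
\end{equation}
In particular, $\Gamma_m$ has an infinite component.

\section{Isomorphism and non-isomorphism results}

We can now decide when the model has a unique isotype.

\begin{theorem}\label{iso}
Let $p$ be a radial kernel on $\Z^d$, where $d\ge1$. Exactly one of the following holds.
\begin{enumerate}
\item The kernel does not decay polynomially, and $G\cong R$ with probability $1$.
\item With probability $1$, all components of $G$ are finite and $G$ has one fixed isotype.
\item The kernel decays polynomially, $G$ has an infinite component with probability $1$, and every isotype has probability $0$.
\end{enumerate}
In the last case two independent samples are almost surely non-isomorphic.
\end{theorem}

For a summable kernel, let $N_m(x)$ be the ball of radius $m$ about $x$ in $G$. For a thick kernel of polynomial decay, let $N_m(x)$ consist of $x$ and its neighbours in $\Gamma_m$. In both cases these sets are defined by the abstract rooted graph, are almost surely finite, and increase to the component of $x$. In the second case this component is $\Z^d$, by Theorem~\ref{knot}.

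\begin{proof}[Proof of Theorem~\ref{iso}]
If $p$ does not decay polynomially, then $r^dg(r)^k$ is unbounded for every $k$. Hence $\sum_zg(\|z\|+C)^k=\infty$ for all $k$ and $C\ge1$. Given disjoint finite sets $A$ and $B$, the events that $z$ is adjacent to all of $A$ and none of $B$ are independent for $z\notin A\cup B$, and have probability at least $c\,g(\|z\|+C)^{|A|}$. By the Borel--Cantelli lemma $G$ is e.c., and (1) holds.

Assume that $p$ decays polynomially. By ergodicity, an infinite component exists with probability $0$ or $1$. Also, each finite connected graph almost surely never occurs as a component, or almost surely occurs infinitely often. So (2) holds when there is no infinite component. It remains to show that the component of $0$, rooted at $0$, has any given infinite rooted isotype with probability $0$.

Call a finite set of pairs \emph{moderate} if its edge probabilities have sum in $[\frac12,\frac32]$. As $p\le g(1)<1$, there is $c\in(0,\frac12)$ such that each moderate set contains no edge with probability at least $c$, and exactly one edge with probability at least $c$.

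Suppose that $p$ is summable, and explore the component of $0$ by breadth-first search. Once $N_m(0)$ has been found, the number of edges leaving it is a sum of independent indicators of unexamined pairs. An infinite rooted isotype prescribes a positive value for this sum. If the mean is at most $\frac12$, the value is attained with probability at most $\frac12$. Otherwise the pairs include a moderate set, and it is attained with probability at most $1-c$. This holds for every $m$, so the isotype has probability $0$.

Suppose instead that $p$ is thick. Fix integers $c_m$, and let $\mathcal A$ be the event that the sets $N_m(0)$ exhaust $\Z^d$ and that $N_m(0)$ spans exactly $c_m$ edges for every $m$. Adding an edge can only enlarge the sets $N_m(0)$, and for large $m$ they contain both its ends. So adding an edge to a graph in $\mathcal A$ gives a graph outside $\mathcal A$. Given all pairs outside a moderate set, $\mathcal A$ therefore has conditional probability at most $1-c$. A moderate set can be chosen to avoid any finite set of pairs, so the same bound holds given the states of any finitely many pairs. By L\'evy's zero-one law, $\Pp(\mathcal A)=0$. The rooted isotype determines the $c_m$, and (3) follows.
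\end{proof}

\section{Recovering Euclidean distance}

In this section and the next, an \emph{invariant} is a measurable function $D(u,v)$ of a connected graph and two of its vertices which is preserved by isomorphisms. Its definition may depend on the kernel.

\begin{theorem}\label{dist}
Let $d\ge2$, and let $p$ be a supercritical radial kernel of polynomial decay. Let $\cC$ be the infinite component of $G$. There is an invariant $D$ of $\cC$ such that for every $\epsilon>0$,
\[
\Pp\Bigl(\bigl|D(0,z)-|z|\bigr|>\epsilon|z|\ \Big|\ 0,z\in\cC\Bigr)\to0\qquad\text{as }|z|\to\infty .
\]
\end{theorem}

Every summable radial kernel decays polynomially, and every other radial kernel is supercritical. So the only supercritical graph left out is $R$, where no such invariant exists. The theorem makes no claim at criticality.

The proof compares the true positions with a second set of positions which explains the graph equally well. Let $p$ be as in Lemma~\ref{blocks}. Give the vertices independent uniform tags in $[0,1]$, and condition on $0\in\cC$. List the vertices of $\cC$, starting with $0$ and continuing with the new vertices of $N_1(0),N_2(0),\dots$, each group in order of tags. This gives an injection $X:\N\to\Z^d$, and a tagged graph $Y$ on $\N$ which depends only on the isotype of the tagged rooted component.

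Given the tagged graph $G$, draw $X'$ from the conditional law of $X$ given $Y$. We call
\[
\varphi=X'\circ X^{-1}:\cC\to\Z^d
\]
a \emph{replica}, and give $\varphi(\cC)$ the edges carried over from $\cC$.

\begin{lemma}\label{replica}
Given $0\in\cC$, the pairs $(\cC,\varphi)$ and $(\varphi(\cC),\varphi^{-1})$ have the same law. Almost surely, the conditional law of $\varphi$ up to an additive constant is the same whichever vertex of $\cC$ is used as the root.
\end{lemma}

\begin{proof}
The first statement holds because $X$ and $X'$ are independent and identically distributed given $Y$.

Moving the root defines a countable Borel equivalence relation on the values of $Y$. By the Feldman--Moore theorem \cite{fm}, its classes are the orbits of a countable group of Borel bijections. Each such bijection $T$ lifts to a bijection $\widetilde T$ of the tagged configurations with $0\in\cC$, which translates the new root to the origin. (The new root is well defined because the tags are distinct.) The lift is a translation on each of countably many measurable pieces, so it preserves the measure. Since $Y\circ\widetilde T=T\circ Y$, uniqueness of disintegration shows that $\widetilde T$ carries the conditional measure at $y$ to that at $Ty$, for almost every $y$. Applying this to every $T$ in the group proves the second statement.
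\end{proof}

Hence the increments $\varphi(y)-\varphi(x)$, for $x,y\in\cC$, can be defined without conditioning on $0\in\cC$, and they are jointly stationary with $G$. For $x\in\cC$ let $\ell_m'(x)$ be the largest value of $|\varphi(y)-\varphi(x)|$ over the neighbours $y$ of $x$ in $\Gamma_m$, and put $\ell'_m(x)=0$ if there are none or $x\notin\cC$. Isomorphisms preserve $\Gamma_m$, so Lemma~\ref{replica} gives
\begin{equation}\label{ellprime}
\E\,\ell_m'(x)^2\le\E\,\ell_m(0)^2<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dist}]
We first show that a replica is asymptotically linear. Apply Lemma~\ref{blocks} with small $\eta$, and put $\Phi(i)=\varphi(v_{i^*})$. The increments of $\Phi$ are stationary. By (\ref{peierls}),
\[
|\Phi(e_j)-\Phi(0)|\le\sum_{|x|\le C(\rho+1)}\ell'_m(x).
\]
This is integrable, by (\ref{ellprime}) and the Cauchy--Schwarz inequality applied to each term. By the ergodic theorem, $(\Phi(ne_j)-\Phi(0))/n$ converges in $L^1$ as $|n|\to\infty$. Write the limit as $LAe_j$, where $A$ is a random matrix. Shifting by any $e_i$ changes the quotient by $O(1/|n|)$ in $L^1$, so $A$ is invariant under all shifts of the sites. Moving along one coordinate at a time now gives $\E|\Phi(i)-\Phi(0)-LAi|=o(|i|)$. The variables $\varphi(x)-\Phi(\lfloor x/L\rfloor)$, given $x\in\cC$, have only finitely many laws. Therefore
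\begin{equation}\label{linear}
\Pp\bigl(x\in\cC,\ |\varphi(x)-\Phi(0)-Ax|>\epsilon|x|\bigr)\to0\qquad\text{as }|x|\to\infty .
\end{equation}

By (\ref{linear}) there is a deterministic sequence of integers $n\to\infty$ along which, almost surely, for all $k\in\N$ and $\epsilon>0$,
\begin{equation}\label{slope}
\#\{x\in\cC\cap\Lambda_{kn}:|\varphi(x)-Ax|>\epsilon n\}=o(n^d).
\end{equation}
Since $\cC$ has positive density, (\ref{slope}) determines $A$ as a translation-invariant function of $\varphi$, which we call its \emph{slope}. The slope is invertible, for otherwise the injection $\varphi$ would send $cn^d$ points into a set of size $O(\epsilon n^d)$. The conditional law $\nu$ of $A$ given the tagged graph $G$ is translation invariant by Lemma~\ref{replica}. By ergodicity, $\nu$ is deterministic.

We next show that $A$ is orthogonal. Condition on $0\in\cC$, and let $X^0=X,X^1,X^2$ be independent and identically distributed given $Y$. Let $A_{ij}$ be the slope of $X^j\circ(X^i)^{-1}$. These maps are injective, so (\ref{slope}) gives $A_{02}=A_{12}A_{01}$. Given $(Y,X^0,X^1)$, the matrix $A_{12}$ has law $\nu$, so it is independent of $A_{01}$. Hence $\nu*\nu=\nu$. An idempotent probability measure on a locally compact group is the Haar measure of a compact subgroup \cite{pym}; call this subgroup $\mathcal K\subseteq GL_d(\R)$. If $\sigma$ is a signed permutation matrix, then $(Y,\sigma X)$ has the law of $(Y,X)$. So $\sigma\nu=\nu$, and $\sigma\in\mathcal K$. A compact group preserves some inner product, and an inner product preserved by all signed permutations is a multiple of the standard one. Thus $A$ is orthogonal.

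It follows from (\ref{linear}) that $|\varphi(z)-\varphi(0)|/|z|\to1$ in probability given $0,z\in\cC$. (This conditioning event has probability at least $\Pp(0\in\cC)^2$ by Harris' inequality.) Let $D(u,v)$ be the least median of $|\varphi(v)-\varphi(u)|$ given $G$. It is an invariant: to sample this variable one roots the abstract graph at $u$, draws tags, and draws $X'$ given $Y$. The theorem follows from Markov's inequality.
\end{proof}

\section{Rigidity results}

We say that the model is \emph{rigid} if there is a set $\mathcal G$ of graphs on $\Z^d$, of probability $1$, such that every isomorphism between two members of $\mathcal G$ is an isometry of $(\Z^d,\|\cdot\|)$. The abstract graph then determines the position of every vertex, up to one isometry.

\begin{theorem}\label{rigid}
Let $p$ be a radial kernel on $\Z^d$, where $d\ge1$. The model $G(\Z^d,p)$ is rigid if and only if $p$ decays polynomially and
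\[
\sum_{n\ge1} n^{d-1}\Bigl(\sqrt{g(n)}-\sqrt{g(n+1)}\Bigr)^2=\infty .
\]
\end{theorem}

Together with Theorems~\ref{iso} and~\ref{dist}, this gives the following picture for power laws.

\begin{corollary}
Let $d\ge2$ and $g(r)=cr^{-s}$, where $0<c<1$. If $s=0$, then almost surely $G\cong R$. If $0<s\le d-2$, then the model is rigid. If $s>d-2$, then it is not rigid, but when it is supercritical the infinite component determines Euclidean distances up to a factor $1+o(1)$.
\end{corollary}

Rigidity is not decided by the order of magnitude of $g$. In the plane, $g(r)=1/(2r)$ is not rigid, while $g(r)=2^{-1-\lfloor\log_2r\rfloor}$ is rigid.

We derive Theorem~\ref{rigid} from a result which does not need the kernel to be radial or monotone. Write $q=\sqrt p$.

\begin{theorem}\label{general}
Let $d\ge2$, and let $p$ be a thick kernel of polynomial decay such that
\begin{equation}\label{kakutani}
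Q(h):=\sum_z\bigl(q(z+h)-q(z)\bigr)^2=\infty\qquad\text{for all }h\in\Z^d\setminus\{0\}.
\end{equation}
Then there is an invariant $P$ such that, with probability $1$, $P(x,y)=p(y-x)$ for all $x$ and $y$.
\end{theorem}

Until Theorem~\ref{general} is proved, we assume its hypotheses. Then $\cC=\Z^d$, and the replica $\varphi$ is a bijection of $\Z^d$ fixing $0$. Our aim is to show that $\varphi$ preserves $p$.

Let $S=-S$ be a finite subset of $\Z^d\setminus\{0\}$, and let $W$ be a random set of vertices, jointly stationary with $G$ and the increments of $\varphi$. Define
\[
T(S,W)=\{(x,z,z'):\ x,x+z\in W,\ \ z,z'\in S,\ \ z'=\varphi(x+z)-\varphi(x)\}.
\]
Grouping the triples by $x$, we regard $T(S,W)$ as a stationary field with finitely many values at each site. Let $h(S,W)$ be its entropy per site. If $T_n$ consists of the triples with $x,x+z\in\Lambda_n$, then $h(S,W)=\lim H(T_n)/|\Lambda_n|$.

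Our first lemma says that a replica needs entropy in order to change edge probabilities.

\begin{lemma}\label{energy}
If $W$ is defined from $G$ by a rule preserved by isomorphisms, then
\[
\E\sum_{(0,z,z')\in T(S,W)}\bigl(q(z)-q(z')\bigr)^2\le16\,h(S,W).
\]
\end{lemma}

\begin{proof}
For a triple $(x,z,z')$, write $p=p(z)$ and $p'=p(z')$, and let $a$ be the indicator that $x$ and $x+z$ are adjacent. Put $\theta=(p'-p)/(p'+p)$, with $0/0=0$. Each pair of vertices that occurs in $T_n$ gives two triples, and these have the same $p$, $\theta$ and $a$. For each possible value $t$ of $T_n$, define the following function of $G$:
\[
F_t=\sum_{\text{pairs in }t}\Bigl(\tfrac12\theta(a-p)-\tfrac14\theta^2p\Bigr).
\]
If $|u|\le1$, then $\log\E e^{u(a-p)}\le p(e^u-1-u)\le pu^2$. By independence, $\E e^{F_t}\le1$ for each fixed $t$. With $\pi(t)=\Pp(T_n=t)$, we obtain
\[
\E\bigl[e^{F_{T_n}}\pi(T_n)\bigr]\le\sum_t\pi(t)\,\E e^{F_t}\le1 .
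\]
By Jensen's inequality, $\E F_{T_n}\le H(T_n)$. Dividing by $|\Lambda_n|$ and using stationarity gives
\begin{equation}\label{test}
\tfrac12\,\E\sum\Bigl(\tfrac12\theta(a-p)-\tfrac14\theta^2p\Bigr)\le h(S,W),
\end{equation}
where this sum and those below run over $(0,z,z')\in T(S,W)$.

The symmetry in Lemma~\ref{replica} exchanges $z$ and $z'$, changes the sign of $\theta$, and preserves $a$. Put $\mathcal E=\E\sum\theta^2(p+p')$. The symmetry gives
\[
\E\sum\theta a=0,\qquad-\E\sum\theta p=\tfrac12\E\sum\theta(p'-p)=\tfrac12\mathcal E,\qquad\E\sum\theta^2p=\tfrac12\mathcal E .
\]
So the left side of (\ref{test}) equals $\mathcal E/16$. Finally, $\theta^2(p+p')\ge(\sqrt p-\sqrt{p'})^2$.
\end{proof}

Let $U_m$ be the union of the infinite components of $\Gamma_m$. By Lemma~\ref{blocks} it is non-empty for large $m$, and by Theorem~\ref{knot}(2) the sets $U_m$ increase to $\Z^d$. Let $\Pi_\epsilon$ contain each vertex with probability $\epsilon$, independently of the other vertices and of everything else. The second lemma bounds the entropy, uniformly in $S$.

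\begin{lemma}\label{entropy}
For each $m$ there is a constant $C_m$ such that for all $S$ and all $\epsilon\in(0,1]$,
\[
h(S,U_m\cap\Pi_\epsilon)\le C_m\,\epsilon\log(2/\epsilon).
\]
\end{lemma}

\begin{proof}
Each component of $\Gamma_m[U_m\cap\Lambda_n]$ contains a vertex with a $\Gamma_m$-neighbour outside $\Lambda_n$. Since $\ell_m(0)$ is finite, the expected number of components is $o(n^d)$. Choose a spanning tree of each component, and list the vertices of $\Pi_\epsilon$ in it in depth-first order. If $y$ follows $x$ in one of these lists, put
\[
V(x)=\bigl(y-x,\ \varphi(y)-\varphi(x)\bigr)\in\Z^{2d}.
\]
For all other $x\in\Lambda_n$ put $V(x)=0$. A depth-first tour uses each edge of the tree twice, so
\[
\sum_{x\in\Lambda_n}|V(x)|\le2\sum_{x\in\Lambda_n}\bigl(\ell_m(x)+\ell'_m(x)\bigr).
\]
Let $V$ be the value at an independent uniform point of $\Lambda_n$. Then $\Pp(V\ne0)\le\epsilon$, and $\E|V|\le C$ by (\ref{ellprime}). There is a probability measure $\lambda$ on $\Z^{2d}$ with $\lambda(0)=1-\epsilon/2$ and $\lambda(v)\ge c\,\epsilon^{2d+1}e^{-\epsilon|v|}$ for $v\ne0$. Hence
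\[
H(V)\le-\E\log\lambda(V)\le C\epsilon\log(2/\epsilon).
\]
By subadditivity and concavity, the family $(V(x))_{x\in\Lambda_n}$ has entropy at most $|\Lambda_n|H(V)$.

Now regard two lists as adjacent if a triple of $T_n$ joins them. Take a spanning forest of this graph, and let $J$ contain one triple for each of its edges. Then $J$ is a random subset, of expected size $o(n^d)$, of a fixed set of size $|S|^2|\Lambda_n|$. So $H(J)=o(n^d)$ for fixed $S$.

The family $(V(x))$ and the set $J$ together determine $T_n$. Indeed, they describe a graph whose edges lie within $U_m\cap\Pi_\epsilon\cap\Lambda_n$, and they give the increment of $\varphi$ along each edge. They therefore give all increments within each component of this graph, and every triple of $T_n$ has both ends in one component. The lemma follows on dividing by $|\Lambda_n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
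Fix $m_0$ so that $U=U_{m_0}$ is almost surely non-empty. Fix $\epsilon\in(0,1]$ and put $W=U\cap\Pi_\epsilon$. The proof rests on two claims.

\begin{claim}\label{finite}
Almost surely, for every $x\in\Z^d$,
\[
\sum_{y\in U}\bigl(q(y-x)-q(\varphi(y)-\varphi(x))\bigr)^2<\infty .
\]
\end{claim}

\begin{claim}\label{infinite}
Almost surely, for all distinct $w,w'\in\Z^d$,
\[
\sum_{y\in W}\bigl(q(\varphi(y)-w)-q(\varphi(y)-w')\bigr)^2=\infty .
\]
\end{claim}

We first deduce the theorem. By the claims and the triangle inequality in $\ell^2$, for each $x$ the point $\varphi(x)$ is the only $w\in\Z^d$ with
\[
\sum_{y\in W}\bigl(q(y-x)-q(\varphi(y)-w)\bigr)^2<\infty .
\]
So all increments of $\varphi$ are measurable functions of $W$ and the increments within $W$. These in turn are determined by the fields $T(S',W)$, whose $\sigma$-algebras increase with $S'$. Fix $S$. The value of $T(S,\Z^d)$ at a site can thus be predicted, with arbitrarily small probability of error, from a finite window of $T(S',W)$ around that site, for suitable $S'$. By stationarity, Fano's inequality and Lemma~\ref{entropy},
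\[
h(S,\Z^d)\le\sup_{S'}h(S',W)\le C_{m_0}\,\epsilon\log(2/\epsilon).
\]
Letting $\epsilon\to0$ gives $h(S,\Z^d)=0$ for every $S$. Now apply Lemma~\ref{energy} to the whole vertex set. With stationarity, it shows that almost surely
\[
p(\varphi(y)-\varphi(x))=p(y-x)\qquad\text{for all }x,y .
\]
Put $P(x,y)=\E[\,p(\varphi(y)-\varphi(x))\mid G\,]$. As in the proof of Theorem~\ref{dist}, this is an invariant, and it has the required property.

We now prove Claim~\ref{finite}. Apply Lemma~\ref{energy} to $U_m$, and Lemma~\ref{entropy} with $\epsilon=1$. The bound does not depend on $S$, so monotone convergence gives
\[
\E\Bigl[\mathbf 1_{0\in U_m}\sum_{y\in U_m}\bigl(q(y)-q(\varphi(y))\bigr)^2\Bigr]<\infty .
\]
By stationarity, the corresponding sum is almost surely finite at every $x\in U_m$. Each $x$ lies in $U_m$ for some $m\ge m_0$, and then $U\subseteq U_m$. The claim follows.

For Claim~\ref{infinite}, fix $w\ne w'$ and put $b(v)=(q(v-w)-q(v-w'))^2$. Then $0\le b\le1$, and $\sum_vb(v)=\infty$ by (\ref{kakutani}). The law of $G$ is mixing, so the covariance of $\mathbf 1_{v\in U}$ and $\mathbf 1_{v'\in U}$ tends to $0$ as $|v-v'|\to\infty$. Hence
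\[
\frac{\sum_{v\in U\cap\Lambda_n}b(v)}{\sum_{v\in\Lambda_n}b(v)}\to\Pp(0\in U)>0\qquad\text{in }L^2,
\]
and $\sum_{v\in U}b(v)=\infty$ almost surely. By Lemma~\ref{replica}, the same holds with $\varphi(U)$ in place of $U$. Given $G$ and $\varphi$, the set $\varphi(W)$ is an independent thinning of $\varphi(U)$. Such a thinning almost surely preserves the divergence of a series with bounded non-negative terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Put $\delta_n=\sqrt{g(n)}-\sqrt{g(n+1)}\ge0$ and $\Delta=\sum_nn^{d-1}\delta_n^2$. We first check that, for each $h\ne0$, the sum $Q(h)$ in (\ref{kakutani}) is finite if and only if $\Delta$ is.

For large $z$, the difference $|q(z+h)-q(z)|$ is at most a sum of boundedly many $\delta_n$ with $n=\|z\|+O(1)$. A shell of radius $n$ and bounded width has $O(n^{d-1})$ lattice points. So $Q(h)\le C(\Delta+1)$.

Conversely, for large $n$ at least $cn^{d-1}$ of the progressions $z_0+\Z h$ contain a point of norm at most $n/2$. On each of them take the last point $z$ with $\|z\|\le n$. The norm is convex along the progression, and rises from at most $n/2$ to more than $n$ within $Cn$ steps. Beyond $z$ it therefore rises by at least a positive constant per step. Thus $\|z+Nh\|\ge n+1$ for some $N$ independent of $n$, and $q(z)-q(z+Nh)\ge\delta_n$. Since $\|z\|>n-\|h\|$, each $z$ is used for boundedly many $n$. Hence $\Delta\le C(Q(Nh)+1)\le C(N^2Q(h)+1)$.

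Suppose that $p$ decays polynomially and $\Delta=\infty$. Then $d\ge2$, because $\sum\delta_n\le1$. Also $p$ is not summable, because $Q(h)\le4\sum_zp(z)$. So $p$ is thick, $g$ is positive everywhere, and Theorem~\ref{general} applies. Let $\mathcal G$ be the set of graphs on which $P(x,y)=p(y-x)$ for all $x,y$. Every isomorphism $f$ between members of $\mathcal G$ satisfies $p(f(y)-f(x))=p(y-x)$.

For $0<t\le g(1)$, the set $S_t=\{z:p(z)\ge t\}$ is finite and symmetric, and generates $\Z^d$. We have $f(x+S_t)=f(x)+S_t$, and so
\[
\sum_{z\in S_t}\bigl(f(x+z)-f(x)\bigr)=0 .
\]
The functions $f(x+e_j)-f(x)$ are therefore bounded and harmonic for the random walk with steps in $S_t$. By the Choquet--Deny theorem they are constant, so $f$ is affine. Its linear part preserves every $S_t$. These sets consist of the non-zero lattice points in balls of the norm $\|\cdot\|$ whose radii tend to infinity as $t\to0$. Hence the linear part preserves the norm, and the model is rigid.

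If $p$ does not decay polynomially, then $G\cong R$ almost surely. This graph is edge-transitive and $G$ has edges of different lengths, so the model is not rigid.

Finally, suppose that $\Delta<\infty$, and let $\tau$ be the transposition of $0$ and $e_1$. The laws of $G$ and $\tau(G)$ are product measures. Since $p\le g(1)<1$, each pair of corresponding factors has positive Hellinger affinity, and the squared Hellinger distances have sum at most $C(Q(e_1)+1)<\infty$. The product of the affinities is therefore positive, and the two laws are not mutually singular \cite{kak}. So every set of probability $1$ contains both some graph and its image under $\tau$. As $\tau$ is not an isometry, the model is not rigid.
\end{proof}

\end{document}
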